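\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Effective log Iitaka fibrations in characteristic $p>0$]{Counterexamples to the effective log Iitaka fibration conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective log Iitaka fibration conjecture is false in every positive characteristic. Over an algebraically closed field of characteristic $p>0$ we construct, for each $m_0$, a log canonical projective variety $X$, of dimension depending only on $p$ and with $K_X$ semiample, such that none of the systems $|mK_X|$ with $m\le m_0$ defines the Iitaka fibration. For $p=2$ the conjecture already fails for smooth threefolds with a reduced simple normal crossing boundary.
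\end{abstract}
\maketitle

\section{Introduction}
The pluricanonical maps of a variety of non-negative Kodaira dimension stabilize birationally to its Iitaka fibration, and a basic problem of classification theory is to say how soon this happens. For smooth complex varieties, Hacon and M\textsuperscript{c}Kernan \cite{HM06} conjectured that the answer depends only on the dimension. The logarithmic form of their conjecture reads as follows (see \cite{HX15,CHL24}).

\begin{conj}[Effective log Iitaka fibration]\label{conj}
Fix a positive integer $d$ and a set $I\subseteq[0,1]\cap\mathbb{Q}$ satisfying the descending chain condition. There is a positive integer $m=m(d,I)$ with the following property. If $(X,\Delta)$ is a projective log canonical pair of dimension $d$, the coefficients of $\Delta$ lie in $I$, and $\kappa(X,K_X+\Delta)\ge 0$, then $|\lfloor m(K_X+\Delta)\rfloor|$ defines the Iitaka fibration of $K_X+\Delta$.
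\end{conj}

\noindent Here a linear system \emph{defines} the Iitaka fibration if its rational map is birationally equivalent to that fibration, that is, if the ratios of its sections generate the function field of the base.

In characteristic zero the conjecture is known for varieties of general type \cite{HM06,Ta06,Ts06}, for all log canonical pairs of log general type \cite{HMX14}, and for all log canonical pairs of dimension at most three \cite{CHL24}. For smooth varieties of intermediate Kodaira dimension, Birkar and Zhang \cite{BZ16}, extending \cite{FM00,VZ09}, obtained a bound in terms of the dimension and two invariants of the general fibre.

\smallskip

The same problem has been studied over an algebraically closed field of characteristic $p>0$, where we allow $m$ to depend on the field as well. Ekedahl \cite{Ek88} settled it for surfaces of general type, Katsura and Ueno \cite{KU85} for elliptic surfaces, and Hacon and Kov\'acs \cite{HK19} for log canonical surfaces of log general type. Zhang \cite{Zh22} obtained explicit bounds for several classes of threefolds of general type. We show that in general there is no bound, even when the boundary is zero and a fixed multiple of $K_X$ is base point free. Put
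\[
N_p:=(p-1)^2\ \text{ if $p$ is odd},\qquad N_2:=3 .
\]

\begin{thm}\label{thm-main}
Let $\sk$ be an algebraically closed field of characteristic $p>0$ and let $m_0$ be a positive integer.
\begin{enumerate}[\rm(1)]
\item There is a log canonical projective variety $X$ over $\sk$ of dimension $N_p+2$, with $|pK_X|$ base point free and $\kappa(X,K_X)=2$, such that $|mK_X|$ does not define the Iitaka fibration for any $1\le m\le m_0$.
\item If $p=2$, there is a smooth projective threefold $X$ with a reduced simple normal crossing divisor $\Delta$ and $\kappa(X,K_X+\Delta)=2$, such that $|m(K_X+\Delta)|$ does not define the Iitaka fibration for any $1\le m\le m_0$.
\end{enumerate}
\end{thm}

In particular the theorem of \cite{CHL24} does not extend to characteristic two. The examples exist because the canonical divisor of a log canonical variety may be insensitive to a purely inseparable change of the base of its Iitaka fibration.

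\begin{thm}\label{thm-base}
Let $Y$ be a smooth projective variety over $\sk$ with $K_Y$ ample, and let $\sigma\colon Y\to S$ be any finite purely inseparable morphism of degree $p$ onto a normal variety. Then $S$ is the base of the Iitaka fibration $f\colon X\to S$ of a log canonical projective variety $X$ of dimension $\dim Y+N_p$. Moreover $pK_X\sim f^*A$ for an ample Cartier divisor $A$ with $\sigma^*A\sim pK_Y$.
\end{thm}

The Iitaka volume $(A/p)^{\dim S}$ depends only on $Y$, whereas a fixed surface $Y$ has an unbounded set of quotients $S$. For instance, all the examples in Theorem~\ref{thm-main} have Iitaka volume $8/p$, and their canonical models do not lie in a bounded family (Theorem~\ref{thm: main1}).

We obtain $X$ as the quotient of a toric bundle over $Y$ by a vector field. Several ingredients are known. The formula for the canonical divisor of such a quotient is due to Rudakov and Shafarevich \cite{RS76}, and its consequences for discrepancies are developed by Posva \cite{Po23}; we prove the version we need in \S\ref{subsec: discrepancy}. A vector field of the shape $\sum x_i^2\,\partial/\partial x_i$ was used by Maddock \cite{Ma16} to construct irregular del Pezzo surfaces. Our threefolds are, birationally, ruled varieties with a purely inseparable bisection. Such multisections go back to Raynaud \cite{Ra78}, and their bad effect on the canonical bundle formula was observed by Witaszek \cite{Wi21}. In higher dimension our generic fibre is birational to a power of a non-smooth regular curve (Remark~\ref{rmk: fibre}), and fibre powers of this kind were used by Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ21} to violate subadditivity of Kodaira dimensions. What is new here is that at one particular fibre dimension the poles of the vector field on $Y$ cancel out of $K_X$ exactly, while $X$ is still log canonical however singular that vector field is.

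\smallskip

Our examples have two limitations. They are not klt, so they do not decide the conjecture for smooth projective varieties without boundary. Also, their $3p$-canonical map differs from the Iitaka fibration only by a purely inseparable morphism (Remark~\ref{rmk: insep}). This leaves the following open.

\begin{ques}
In characteristic $p$, does Conjecture~\ref{conj} hold for klt pairs? Does it hold for log canonical pairs if one asks only that the Iitaka fibration be defined up to a purely inseparable map?
\end{ques}

\section{Quotients of toric bundles by vector fields}\label{sec: construction}
This section contains the construction of the pairs $(X,\Delta)$. Their canonical divisors and singularities are treated in \S\ref{sec: systems}. All varieties, derivations and differentials are over a fixed algebraically closed field $\sk$ of characteristic $p>0$.

\subsection{Outline of the construction}\label{subsec: outline}
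Let $V$ be a normal projective variety and $\delta\ne0$ a derivation of $\sk(V)$ with $\delta^p=0$. The kernel $E$ of $\delta$ is a proper subfield containing $\sk(V)^p$. As an $E$-linear map, $\delta$ is nilpotent of order at most $p$ with one-dimensional kernel, so $[\sk(V):E]=p$. If $z$ satisfies $\delta z\neq0=\delta^2z$, then $s:=z/\delta z$ satisfies
\[
\delta s=1,\qquad \sk(V)=E(s).
\]
The \emph{quotient} $V/\delta$ is the topological space of $V$ with the structure sheaf $\cO_V\cap E$. It is the normalization in $E$ of the Frobenius twist $V^{(p)}$, hence a normal projective variety with function field $E$. The morphism $V\to V/\delta$ is a finite homeomorphism of degree $p$.

We start with a smooth projective variety $Y$ and a derivation $\theta\ne0$ of $\sk(Y)$ with $\theta^p=0$, and we write $\sigma\colon Y\to S:=Y/\theta$. We then extend $\theta$ to a derivation $\delta$ on a toric bundle $W\to Y$, twisting the bundle so as to absorb the poles of $\theta$, and take $X=W/\delta$. The pair $(Y,\theta)$ needed for Theorem~\ref{thm-main} is given in \S\ref{subsec: base}. The remaining subsections apply to an arbitrary $(Y,\theta)$.

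\subsection{The base surface}\label{subsec: base}
Fix a smooth projective curve $C$ of genus two and an integer $n\ge4$. Let $P$ be a sum of $n$ distinct points of $C$. Since $|P|$ is base point free, there is $u\in\sk(C)$ with polar divisor exactly $P$. Then $\dd u\ne0$ and
\[
\dv(\dd u)=Z-2P,
\]
where $Z$ is effective of degree $2n+2$ and disjoint from $P$.

Let $Y=C\times C$, and write $\widetilde D:=\mathrm{pr}_1^*D+\mathrm{pr}_2^*D$ for a divisor $D$ on $C$. The divisor $K_Y$ is ample and base point free, and $K_Y^2=8$. The functions $u_i:=\mathrm{pr}_i^*u$ form a separating transcendence basis of $\sk(Y)$. Set
\[
\theta:=\frac{\partial}{\partial u_1}+\frac{\partial}{\partial u_2},\qquad h:=u_2-u_1 .
\]
The derivation $\theta^p$ kills $u_1$ and $u_2$, so $\theta^p=0$. Since $\theta h=0$ and $\dd h\ne0$, we have
\begin{equation}\label{eq: h}
h\in\sk(S)\setminus\sk(Y)^p .
\end{equation}

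A nonzero rational section of a vector bundle on $Y$ has a divisor, whose coefficient along a prime divisor is the least order of the coordinates of the section in a local frame. The cotangent and tangent bundles of $Y$ split according to the two factors. The two components of $\dd h$ have divisors $\mathrm{pr}_i^*(Z-2P)$, and those of $\theta$ have divisors $\mathrm{pr}_i^*(2P-Z)$, for $i=1,2$. Taking minima gives
\begin{equation}\label{eq: divisors}
\dv(\dd h)=-2\widetilde P,\qquad \dv(\theta)=-\widetilde Z .
\end{equation}

\subsection{A toric compactification $T$ of $\mathbb{A}^N$}\label{subsec: toric}
Fix a power $q>1$ of $p$ and put
\begin{equation}\label{eq: N}
N:=(p-1)(q-1).
\end{equation}
Thus $N=1$ exactly when $p=q=2$. Let $\be_1,\dots,\be_N$ be the standard basis of $\mathbb{Z}^N$ and $\one=\be_1+\dots+\be_N$. We identify $w\in\mathbb{Z}^N$ with the monomial valuation that gives the $i$-th coordinate of $\mathbb{A}^N$ the value $w_i$.

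Suppose $N\ge2$. The polytope
\[
\mathrm{conv}(\be_1,\dots,\be_N)+\mathrm{conv}(0,-\one)
\]
is a prism over a simplex. Its vertices are the primitive vectors $\be_i$ and $\be_i-\one$. The origin $\frac1N\sum\be_i+\frac1N(-\one)$ is an interior point because $0<1/N<1$. The cones over the faces therefore form the fan of a projective toric variety $T$. The positive orthant is one of these cones, so $T$ contains $\mathbb{A}^N$ as an open subset. If $N=1$, we take $T=\mathbb{P}^1$.

The prime divisors of $T$ outside $\mathbb{A}^N$ are thus the toric divisors $D_w$ with
\begin{itemize}
\item $w=\be_i-\one$, $1\le i\le N$, when $N\ge2$;
\item $w=-1$ when $N=1$.
\end{itemize}
For each of them $\min_i w_i=-1$.

\subsection{The toric bundle $W$}\label{subsec: bundle}
On the field $E':=\sk(Y)(x_1,\dots,x_N)$ consider the derivation
\[
\delta:=\theta+\sum_{i=1}^N x_i^q\frac{\partial}{\partial x_i}.
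\]
The derivation $\delta^p$ vanishes on $\sk(Y)$, and it vanishes on each $x_i$ because $\delta^2x_i=\delta(x_i^q)=0$. Hence $\delta^p=0$. Let $E\subset E'$ be the kernel of $\delta$.

Choose an effective divisor $R$ on $Y$ with $\theta\in H^0(Y,T_Y(R))$. Cover $Y$ by open sets $U_\alpha$ on which $R$ has an equation $r_\alpha$ and $\omega_Y$ has a generator $\eta_\alpha$. Define
\[
\gamma_\alpha:=r_\alpha^p\in E,\qquad x_{\alpha,i}:=\gamma_\alpha x_i,\qquad
\theta_\alpha:=\gamma_\alpha^{q-1}\theta,\qquad \delta_\alpha:=\gamma_\alpha^{q-1}\delta .
\]
The scaling action of $\mathbb{G}_m$ on $\mathbb{A}^N$ extends to $T$. We may therefore glue the varieties $U_\alpha\times T$, with fibre coordinates $x_{\alpha,i}$, by the rule $x_{\alpha,i}=(\gamma_\alpha/\gamma_{\alpha'})\,x_{\alpha',i}$. The result is a Zariski locally trivial bundle
\[
g\colon W\to Y
\]
with fibre $T$ and function field $E'$. The variety $W$ is normal and $g_*\cO_W=\cO_Y$. It is projective, since a $\mathbb{G}_m$-linearized ample line bundle on $T$ induces a $g$-ample line bundle.

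As $\gamma_\alpha\in E$, the derivation $\delta_\alpha$ has kernel $E$ and satisfies $\delta_\alpha^p=0$. Moreover $\delta_\alpha x_{\alpha,i}=\gamma_\alpha^qx_i^q=x_{\alpha,i}^q$, so in the coordinates of $U_\alpha\times\mathbb{A}^N$ we have
\begin{equation}\label{eq: local delta}
\delta_\alpha=\theta_\alpha+\sum_{i=1}^N x_{\alpha,i}^q\frac{\partial}{\partial x_{\alpha,i}} .
\end{equation}
Here $\theta_\alpha$ is a nonzero regular vector field on $U_\alpha$. Thus $\delta_\alpha$ is a regular vector field on $U_\alpha\times\mathbb{A}^N$, and its zero set $\{\theta_\alpha=0\}\times\{0\}$ has codimension at least two.

\subsection{The pair $(X,\Delta)$}\label{subsec: pair}
Let $\pi\colon W\to X:=W/\delta$ be the quotient. If $N\ge2$, put $\Delta=0$. If $N=1$, let $\Delta$ be the image under $\pi$ of the section at infinity of the $\mathbb{P}^1$-bundle $W$, taken with coefficient one.

Since $E\cap\sk(Y)=\sk(S)$, the morphism $g$ descends to a morphism $f$:
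\[
\xymatrix{
W\ar[rr]^{\pi}\ar[d]_g && X\ar[d]^f\\
Y\ar[rr]^{\sigma} && S.
}
\]
For $U\subseteq Y$ open, $\cO_W(g^{-1}U)\cap E=\cO_Y(U)\cap\sk(S)$. This says that
\begin{equation}\label{eq: contraction}
f_*\cO_X=\cO_S .
\end{equation}

Finally, fix $s\in\sk(Y)$ with $\theta s=1$. The functions
\begin{equation}\label{eq: y}
y_i:=x_i-s\,x_i^q\qquad(1\le i\le N)
\end{equation}
are killed by $\delta$, so they lie in $E=\sk(X)$.

\begin{rmk}\label{rmk: fibre}
The field $E$ is generated over $\sk(S)$ by the $y_i$ and the $\xi_i:=x_i^p$, since adjoining $s$ to these elements gives all of $E'$. So the generic fibre of $f$ is birational to the $N$-th power of the curve $y^p=\xi-s^p\xi^q$, which is one of the forms of the additive group described by Russell \cite{Ru70}.
\end{rmk}

\section{Pluricanonical systems on the quotients}\label{sec: systems}
Let $(X,\Delta)$ be as in \S\ref{sec: construction}. For $m\ge1$ denote by $F_m\subseteq\sk(X)$ the subfield generated over $\sk$ by the ratios of nonzero sections of $m(K_X+\Delta)$. We shall prove the following.

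\begin{thm}\label{thm: main1}
Let $(Y,\theta)$ be the surface and derivation of \S\ref{subsec: base}.
\begin{enumerate}[\rm(1)]
\item The pair $(X,\Delta)$ is log canonical, $|p(K_X+\Delta)|$ is base point free, and $f\colon X\to S$ is the Iitaka fibration of $K_X+\Delta$.
\item If $m$ satisfies
\begin{equation}\tag{$\bigstar$}
2m<n,
\end{equation}
then $F_m\subseteq\sk(Y)^p\subsetneq\sk(S)$. In particular $|m(K_X+\Delta)|$ does not define the Iitaka fibration.
\item The Iitaka volume of $K_X+\Delta$ is $8/p$, while $h^2(S,\cO_S)\ge(n+1)^2$. In particular the surfaces $S$ do not lie in a bounded family as $n$ varies.
\end{enumerate}
\end{thm}

Most of the work goes into the next proposition, in which $Y$ is any smooth projective variety and $\theta\ne0$ is any derivation with $\theta^p=0$.

\begin{prop}\label{prop: main}
For suitable choices of the canonical divisors $K_X$ and $K_Y$:
\begin{enumerate}[\rm(1)]
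\item $\pi^*(K_X+\Delta)=g^*K_Y$;
\item $p(K_X+\Delta)=f^*A$ for a Cartier divisor $A$ on $S$ with $\sigma^*A=pK_Y$;
\item $(X,\Delta)$ is log canonical.
\end{enumerate}
\end{prop}

\subsection{A discrepancy formula}\label{subsec: discrepancy}
Let $E$ be a function field of transcendence degree $d$ over $\sk$, and put $\omega_E=\bigwedge^d\Omega_E$. Since $\sk$ is perfect, an element of $E$ has zero differential exactly when it lies in $E^p$. A \emph{divisorial valuation} $v$ of $E$ is the order of vanishing along a prime divisor on a normal model. Write $\cO_v$ for its valuation ring and $\kappa(v)$ for its residue field. If $\varpi$ is a uniformizer and the differentials of the residues of $z_2,\dots,z_d\in\cO_v$ form a basis of $\Omega_{\kappa(v)}$, then $\dd\varpi,\dd z_2,\dots,\dd z_d$ is a basis of the free module $\Omega_{\cO_v}$. For $0\ne\omega\in\omega_E$ put
\[
a_v(\omega):=\ord_v(\omega)+1 .
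\]
Suppose that $E=\sk(X)$ with $X$ normal and projective, that $K_X=\dv(\omega)$, and that $K_X+\Delta$ is $\mathbb{Q}$-Cartier. The log discrepancy of $v$ is then
\[
a_v(\omega)-v(K_X+\Delta),
\]
where the last term is computed from a local equation at the centre of $v$. The pair is log canonical if this number is non-negative for every $v$. No resolution of singularities is involved in this definition.

For the rest of this subsection, $E'$ is any function field of transcendence degree $d$, $\delta\ne0$ is a derivation of $E'$ with $\delta^p=0$, and $E=\ker\delta$. We use the following observation both for function fields and for residue fields.
\begin{itemize}
\item[$(\dagger)$] Let $F'=F(z)$ with $z^p\in F\setminus F^p$. If $\dd(z^p),\dd z_2,\dots,\dd z_l$ is a basis of $\Omega_F$, then $\dd z,\dd z_2,\dots,\dd z_l$ is a basis of $\Omega_{F'}$.
\end{itemize}
Indeed $\dd(z^p)$ maps to zero in $\Omega_{F'}$, so these $l$ elements generate the $l$-dimensional space $\Omega_{F'}$.

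\begin{lem}\label{lem: tau}
There is a unique injective $E$-linear map $\tau_\delta\colon\omega_E\to\omega_{E'}$ such that
\begin{equation}\label{eq: tau}
\tau_\delta\bigl(\dd(z^p)\wedge\beta\bigr)=(\delta z)^{p-1}\,\dd z\wedge\beta
\qquad\text{for all } z\in E',\ \beta\in\textstyle\bigwedge^{d-1}\Omega_E,
\end{equation}
where $\dd(z^p)$ is computed in $\Omega_E$. For $c\in E^*$ one has $\tau_{c\delta}=c^{p-1}\tau_\delta$.
\end{lem}
\begin{proof}
Take $s$ with $\delta s=1$. Then $s^p\in E\setminus E^p$, so $\dd(s^p)$ extends to a basis $\dd(s^p),\dd z_2,\dots,\dd z_d$ of $\Omega_E$. Put $\beta_0=\dd z_2\wedge\dots\wedge\dd z_d$. Formula \eqref{eq: tau} forces $\tau_\delta(\dd(s^p)\wedge\beta_0)=\dd s\wedge\beta_0$, and we take this as the definition. It is nonzero by $(\dagger)$.

Both sides of \eqref{eq: tau} are $E$-linear in $\beta$ and vanish when $\beta$ is divisible by $\dd(s^p)$. So it is enough to check the case $\beta=\beta_0$. Write $z=\sum_{i<p}c_is^i$ with $c_i\in E$. Then
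\[
\dd(z^p)=\sum_i i\,c_i^p(s^p)^{i-1}\,\dd(s^p)=(\delta z)^p\,\dd(s^p)\quad\text{in }\Omega_E .
\]
In $\Omega_{E'}$ each $\dd c_i$ is a combination of the $\dd z_j$, whence $\dd z\wedge\beta_0=\delta z\cdot\dd s\wedge\beta_0$. Both sides of \eqref{eq: tau} therefore equal $(\delta z)^p\,\dd s\wedge\beta_0$. The last assertion follows from uniqueness.
\end{proof}

Taking quotients by $\delta$ and normalizing in $E'$ are inverse operations on normal projective models. So the divisorial valuations $v'$ of $E'$ correspond bijectively to the divisorial valuations $v$ of $E$. We write $v'|_E=e\cdot v$. Since $\cO_{v'}$ is finite over $\cO_v$, we have $e\cdot[\kappa(v'):\kappa(v)]=p$. Define the order and the logarithmic order of $\delta$ by
\[
\ord_{v'}(\delta):=\min_{z\in\cO_{v'}}v'(\delta z),\qquad
\lambda_{v'}(\delta):=\min_{z\in E'^*}v'(\delta z/z).
\]

\begin{lem}[cf.\ \cite{RS76,Po23}]\label{lem: key}
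Both minima exist, and for every nonzero $\omega\in\omega_E$,
\begin{align}
e\cdot a_v(\omega)&=a_{v'}(\tau_\delta\omega)-(p-1)\,\lambda_{v'}(\delta),\label{eq: log formula}\\
e\cdot\ord_v(\omega)&=\ord_{v'}(\tau_\delta\omega)-(p-1)\ord_{v'}(\delta).\label{eq: RS formula}
\end{align}
\end{lem}
\begin{proof}
We first choose $z\in\cO_{v'}$ and $\beta\in\bigwedge^{d-1}\Omega_E$.
\begin{itemize}
\item If $e=p$, the residue fields agree. Let $z$ be a uniformizer of $v'$, so that $z^p$ is a uniformizer of $v$. Take $z_2,\dots,z_d\in\cO_v$ such that the $\dd\bar z_j$ form a basis of $\Omega_{\kappa(v)}$, and put $\beta=\dd z_2\wedge\dots\wedge\dd z_d$.
\item If $e=1$, let $z$ be a unit with $\bar z\notin\kappa(v)$. Then $\kappa(v')=\kappa(v)(\bar z)$ and $\bar z^p\in\kappa(v)\setminus\kappa(v)^p$. Take $z_3,\dots,z_d\in\cO_v$ such that $\dd(\bar z^p)$ and the $\dd\bar z_j$ form a basis of $\Omega_{\kappa(v)}$. Put $\beta=\dlog\varpi\wedge\dd z_3\wedge\dots\wedge\dd z_d$, where $\varpi$ is a uniformizer of $v$, and hence of $v'$.
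\end{itemize}
In both cases, using $(\dagger)$ in the second, we have
\[
a_v\bigl(\dlog(z^p)\wedge\beta\bigr)=0,\qquad a_{v'}(\dlog z\wedge\beta)=0,\qquad (p-1)v'(z)=e-1 .
\]

For $y=\sum_{i<p}c_iz^i$ with $c_i\in E$ we have $v'(y)=\min_i v'(c_iz^i)$. In the first case this holds because the terms have distinct values modulo $p$, and in the second because the $\bar z^i$ are linearly independent over $\kappa(v)$. In particular $\cO_{v'}=\cO_v[z]$. From
\[
\delta y=\delta z\sum_i i\,c_iz^{i-1}=\frac{\delta z}{z}\sum_i i\,c_iz^i
\]
we see that both minima are attained at $z$:
\[
\ord_{v'}(\delta)=v'(\delta z),\qquad\lambda_{v'}(\delta)=v'(\delta z/z).
\]

Now write $\omega=c\cdot\dlog(z^p)\wedge\beta$ with $c\in E^*$. By \eqref{eq: tau},
\[
\tau_\delta\omega=c\,(\delta z/z)^{p-1}\dlog z\wedge\beta .
\]
So $a_v(\omega)=v(c)$ and $a_{v'}(\tau_\delta\omega)=e\,v(c)+(p-1)\lambda_{v'}(\delta)$, which is \eqref{eq: log formula}. Substituting $(p-1)\lambda_{v'}(\delta)=(p-1)\ord_{v'}(\delta)-(e-1)$ gives \eqref{eq: RS formula}.
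\end{proof}

\subsection{Proof of Proposition~\ref{prop: main}}
We return to the fields $E=\sk(X)$ and $E'=\sk(W)$. Choose a rational form $\beta$ of degree $\dim Y-1$ on $S$ with $\dd(s^p)\wedge\beta\neq0$. By Lemma~\ref{lem: tau} applied to $\theta$, the form $\eta:=\dd s\wedge\beta$ is a nonzero rational top form on $Y$. With the functions $y_i$ of \eqref{eq: y}, put
\[
\omega:=\dd(s^p)\wedge\beta\wedge\dd y_1\wedge\dots\wedge\dd y_N\in\omega_E .
\]
In $\Omega_{E'}$ we have $\dd y_i=\dd x_i-x_i^q\,\dd s$, so \eqref{eq: tau} gives
\[
\tau_\delta\omega=\eta\wedge\dd x_1\wedge\dots\wedge\dd x_N .
\]
In particular $\omega\ne0$. We take $K_X:=\dv(\omega)$ and $K_Y:=\dv(\eta)$. Write $\eta=c_\alpha\eta_\alpha$, so that $c_\alpha\in\sk(Y)^*$ is an equation of $K_Y$ on $U_\alpha$.

The choice \eqref{eq: N} of $N$ now enters for the first time. By Lemma~\ref{lem: tau},
\[
\tau_{\delta_\alpha}=\gamma_\alpha^{(q-1)(p-1)}\tau_\delta=\gamma_\alpha^N\tau_\delta,
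\]
while $\dd x_{\alpha,i}=\gamma_\alpha\,\dd x_i$ for each of the $N$ indices $i$. Hence
\begin{equation}\label{eq: local form}
\tau_{\delta_\alpha}\omega=c_\alpha\,\eta_\alpha\wedge\dd x_{\alpha,1}\wedge\dots\wedge\dd x_{\alpha,N}.
\end{equation}
Set $\zeta_\alpha:=\eta_\alpha\wedge\dlog x_{\alpha,1}\wedge\dots\wedge\dlog x_{\alpha,N}$. Applying \eqref{eq: log formula} to $\delta_\alpha$, we obtain for every divisorial valuation $v'$ of $E'$
\begin{equation}\label{eq: master}
e\cdot a_v(\omega)-v'(c_\alpha)=a_{v'}(\zeta_\alpha)+\Bigl(\sum_{i=1}^Nv'(x_{\alpha,i})-(p-1)\lambda_{v'}(\delta_\alpha)\Bigr).
\end{equation}

\begin{proof}[Proof of {\rm(1)}]
Let $v'$ be the valuation of a prime divisor of $U_\alpha\times T\subseteq W$. We compare the coefficients of this divisor on the two sides.

Suppose first that the divisor meets $U_\alpha\times\mathbb{A}^N$. Then $\ord_{v'}(\delta_\alpha)=0$, as noted after \eqref{eq: local delta}. By \eqref{eq: RS formula} and \eqref{eq: local form} we get $e\cdot\ord_v(\omega)=v'(c_\alpha)$, which is the required equality.

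Otherwise the divisor is $U_\alpha\times D_w$ for one of the vectors $w$ listed in \S\ref{subsec: toric}. Then $v'$ is the monomial valuation that is trivial on $\sk(Y)$ and has $v'(x_{\alpha,i})=w_i$. Thus $v'(c_\alpha)=0$. Also $a_{v'}(\zeta_\alpha)=0$, because the invariant top form of a torus has a simple pole along every toric divisor. For $c\in\sk(Y)$ and a monomial $x_\alpha^b=\prod_i x_{\alpha,i}^{b_i}$, formula \eqref{eq: local delta} gives
\[
\delta_\alpha(c\,x_\alpha^b)=\Bigl(\theta_\alpha c+c\sum_i b_i\,x_{\alpha,i}^{q-1}\Bigr)x_\alpha^b .
\]
Since $\min_iw_i=-1$, it follows that $v'(\delta_\alpha z/z)\ge-(q-1)$ for every nonzero polynomial $z$. The same then holds for every $z\in E'^*$, by additivity of logarithmic derivatives. Equality holds for $z=x_{\alpha,i}$ with $w_i=-1$. So $\lambda_{v'}(\delta_\alpha)=-(q-1)$, and \eqref{eq: master} becomes
\begin{equation}\label{eq: infinity}
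e\cdot a_v(\omega)=\sum_iw_i+N .
\end{equation}
If $N\ge2$, the right-hand side is $1$. As $e$ is a positive integer and $a_v(\omega)$ is an integer, we get $a_v(\omega)=1$, that is, $\ord_v(\omega)=0$. If $N=1$, the right-hand side is $0$, so $\omega$ has a simple pole along $\Delta$. In both cases the divisor has coefficient zero in $\pi^*(K_X+\Delta)$, as it does in $g^*K_Y$.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
The functions $c_\alpha^p\in\sk(S)$ are local equations of a Cartier divisor $A$ on $S$ with $\sigma^*A=pK_Y$. By (1), the Weil divisors $p(K_X+\Delta)$ and $f^*A$ have the same pull-back under the finite surjection $\pi$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Let $v$ be any divisorial valuation of $E$, and choose $\alpha$ such that the centre of $v'$ on $W$ meets $g^{-1}(U_\alpha)$. By (2), $e\cdot v(K_X+\Delta)=v'(c_\alpha)$. So the left-hand side of \eqref{eq: master} is $e$ times the log discrepancy of $v$. We check that both terms on the right are non-negative.

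The form $\eta_\alpha$ is regular at $v'$. Each $\dlog x_{\alpha,i}$ lies in $\mathbb{Z}\cdot\dlog\varpi+\Omega_{\cO_{v'}}$, where $\varpi$ is a uniformizer of $v'$. Therefore $\zeta_\alpha$ has at most a simple pole, that is, $a_{v'}(\zeta_\alpha)\ge0$.

For the second term, \eqref{eq: local delta} gives for every $i$
\[
\lambda_{v'}(\delta_\alpha)\le v'(\delta_\alpha x_{\alpha,i}/x_{\alpha,i})=(q-1)\,v'(x_{\alpha,i}).
\]
Using \eqref{eq: N} once more, we conclude that
\[
(p-1)\lambda_{v'}(\delta_\alpha)\le N\cdot\min_iv'(x_{\alpha,i})\le\sum_{i=1}^Nv'(x_{\alpha,i}).\qedhere
\]
\end{proof}

\begin{rmk}
The computation leading to \eqref{eq: infinity} applies equally to the monomial valuation $w=-\one$, and shows that it has log discrepancy zero. So $(X,\Delta)$ is never klt.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm: main1}}
Now let $Y=C\times C$ and $\theta$ be as in \S\ref{subsec: base}.

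\begin{proof}[Proof of {\rm(1)}]
The pair is log canonical by Proposition~\ref{prop: main}. Since $\sigma$ is finite and $\sigma^*A=pK_Y$, the divisor $A$ is ample. Together with $p(K_X+\Delta)=f^*A$ and \eqref{eq: contraction}, this shows that $f$ is the Iitaka fibration. The $p$-th powers of the sections of $K_Y$ are sections of $A$ without a common zero, so $|p(K_X+\Delta)|$ is base point free.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
We regard sections of divisors as rational functions. A divisor on $X$ is effective if and only if its pull-back to $W$ is. Proposition~\ref{prop: main}(1) and $g_*\cO_W=\cO_Y$ therefore give
\begin{equation}\label{eq: sections}
H^0\bigl(X,m(K_X+\Delta)\bigr)=H^0(W,g^*mK_Y)\cap E=H^0(Y,mK_Y)\cap\ker\theta .
\end{equation}

Let $\phi=\phi_1/\phi_2$ be a ratio of two nonzero elements of this space, and suppose that $\phi\notin\sk(Y)^p$. Then $\dd\phi\ne0$ on $Y$. The equation $\theta\phi=0$ says that $\partial\phi/\partial u_1=-\partial\phi/\partial u_2$, so
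\[
\dd\phi=\frac{\partial\phi}{\partial u_2}\,\dd h .
\]
By \eqref{eq: divisors}, $\dv(\dd\phi)\sim-2\widetilde P$. On the other hand, the polar divisor of $\phi$ is bounded by the effective divisor $D:=\dv(\phi_2)+mK_Y$. Differentiation creates no new poles and raises the order of a pole by at most one, so $\dv(\dd\phi)+2D$ is effective. A fibre $G$ of $\mathrm{pr}_2$ is nef, with $\widetilde P\cdot G=n$ and $K_Y\cdot G=2$. Hence
\[
0\le\bigl(\dv(\dd\phi)+2D\bigr)\cdot G=-2n+4m,
\]
contrary to $(\bigstar)$. Thus $F_m\subseteq\sk(Y)^p$, and this field is strictly smaller than $\sk(S)$ by \eqref{eq: h}.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
As $\sigma$ has degree $p$, we have $(A/p)^2=K_Y^2/p=8/p$.

Let $K_S$ be the divisor of the form $\dd(u_1^p)\wedge\dd h$ on $S$. The map $\tau_\theta$ sends this form to $\dd u_1\wedge\dd u_2$. By \eqref{eq: RS formula} and \eqref{eq: divisors},
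\[
\sigma^*K_S=(\widetilde Z-2\widetilde P)+(p-1)\widetilde Z\ \ge\ p(\widetilde Z-\widetilde P).
\]
So the $p$-th power of every section of $\widetilde Z-\widetilde P$ is a section of $K_S$. The divisor $Z-P$ has degree $n+2$, so $h^0(C,Z-P)=n+1$. Serre duality on the normal surface $S$ now yields
\[
h^2(S,\cO_S)=h^0(S,K_S)\ge(n+1)^2 .
\]
In a bounded family of projective varieties $h^2(\cO)$ is bounded, by generic flatness and semicontinuity. This gives the last assertion.
\end{proof}

\begin{rmk}\label{rmk: insep}
The divisor $3K_Y$ is very ample. So \eqref{eq: sections} shows that $F_m\supseteq\sk(Y)^p$ whenever $3p$ divides $m$. For such $m$ satisfying $(\bigstar)$, the $m$-canonical map is the composite of $f$ with the purely inseparable morphism $S\to Y^{(p)}$ of degree $p$.
\end{rmk}

\subsection{Conclusion}
Take $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then $N=N_p\ge2$ and $\Delta=0$. Given $m_0$, apply Theorem~\ref{thm: main1} with $n=2m_0+2$. Condition $(\bigstar)$ holds for all $m\le m_0$, and Theorem~\ref{thm-main}(1) follows.

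For Theorem~\ref{thm-base}, keep the same $q$. Write $\sk(Y)=\sk(S)(s)$ with $s^p\in\sk(S)$, and let $\theta$ be the $\sk(S)$-linear derivation with $\theta s=1$. Then $\theta^p=0$, and $S=Y/\theta$ because $S$ is normal. Proposition~\ref{prop: main} and \eqref{eq: contraction} give the assertion.

Lastly let $p=q=2$ and $n=2m_0+2$. Then $N=1$, and $(X,\Delta)$ is a log canonical threefold with $\Delta$ a prime divisor. Projective log resolutions exist for threefolds over $\sk$ by \cite{CP08,CP09}. Let $\mu\colon X'\to X$ be one, and let $\Delta'$ be the sum of the strict transform of $\Delta$ and the reduced exceptional divisor. Since $(X,\Delta)$ is log canonical, $K_{X'}+\Delta'-\mu^*(K_X+\Delta)$ is effective and $\mu$-exceptional. Hence
\[
H^0\bigl(X',m(K_{X'}+\Delta')\bigr)=H^0\bigl(X,m(K_X+\Delta)\bigr)\qquad\text{for all }m\ge1 .
\]
By Theorem~\ref{thm: main1}, the pair $(X',\Delta')$ has the properties stated in Theorem~\ref{thm-main}(2).

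\begin{thebibliography}{CEKZ21}

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[CEKZ21]{CEKZ21} P.~Cascini, S.~Ejiri, J.~Koll\'ar and L.~Zhang, \emph{Subadditivity of Kodaira dimension does not hold in positive characteristic}, Comment. Math. Helv. \textbf{96} (2021), 465--481.

\bibitem[CHL24]{CHL24} G.~Chen, J.~Han and J.~Liu, \emph{On effective log Iitaka fibrations and existence of complements}, Int. Math. Res. Not. IMRN (2024).

\bibitem[CP08]{CP08} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic.~I}, J. Algebra \textbf{320} (2008), 1051--1082.

\bibitem[CP09]{CP09} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic.~II}, J. Algebra \textbf{321} (2009), 1836--1976.

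\bibitem[Ek88]{Ek88} T.~Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 97--144.

\bibitem[FM00]{FM00} O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000), 167--188.

\bibitem[HK19]{HK19} C.~D.~Hacon and S.~J.~Kov\'acs, \emph{On the boundedness of slc surfaces of general type}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 191--215.

\bibitem[HM06]{HM06} C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006), 1--25.

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[HX15]{HX15} C.~D.~Hacon and C.~Xu, \emph{Boundedness of log Calabi--Yau pairs of Fano type}, Math. Res. Lett. \textbf{22} (2015), 1699--1716.

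\bibitem[KU85]{KU85} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. \textbf{272} (1985), 291--330.

\bibitem[Ma16]{Ma16} Z.~Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J. Algebraic Geom. \textbf{25} (2016), 401--429.

\bibitem[Po23]{Po23} Q.~Posva, \emph{On the singularities of quotients by $1$-foliations}, preprint (2023), arXiv:2311.16694.

\bibitem[Ra78]{Ra78} M.~Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, C.~P.~Ramanujam---a tribute, Springer, 1978, 273--278.

\bibitem[RS76]{RS76} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\bibitem[Ru70]{Ru70} P.~Russell, \emph{Forms of the affine line and its additive group}, Pacific J. Math. \textbf{32} (1970), 527--539.

\bibitem[Ta06]{Ta06} S.~Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. \textbf{165} (2006), 551--587.

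\bibitem[Ts06]{Ts06} H.~Tsuji, \emph{Pluricanonical systems of projective varieties of general type.~I, II}, Osaka J. Math. \textbf{43} (2006), 967--995; \textbf{44} (2007), 723--764.

\bibitem[VZ09]{VZ09} E.~Viehweg and D.-Q.~Zhang, \emph{Effective Iitaka fibrations}, J. Algebraic Geom. \textbf{18} (2009), 711--730.

\bibitem[Wi21]{Wi21} J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021), 1309--1344.

\bibitem[Zh22]{Zh22} L.~Zhang, \emph{Frobenius stable pluricanonical systems on threefolds of general type in positive characteristic}, Algebra Number Theory \textbf{16} (2022), 2339--2384.

\end{thebibliography}

\end{document}
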